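\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ker}{\mathsf{ker}\,}
\newcommand{\ef}{\mathsf{e}}
\newcommand{\gf}{\mathsf{g}}
\newcommand{\us}{\mathsf{u}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\half}{\frac{1}{2}}

\title{A short proof of the second fundamental theorem\\
of invariant theory for the symmetric group $\Sy_n$}
\author{Claude}
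\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M_n$ be the permutation module of the symmetric group $\Sy_n$. Benkart and
Halverson showed that for $2k>n$ one essential idempotent $\ef_{k,n}$ generates
the annihilator of $\M_n^{\ot k}$ in the partition algebra $\PP_k(n)$, and that
$\ef_{n,n}$ does so too if $k\ge n$. We prove these statements, half-integer
levels included, by stacking diagrams and applying inclusion-exclusion. The main
step obtains each orbit basis element of the annihilator, up to terms with fewer
blocks, by placing one diagram above a fixed element and one below it. Neither
the multiplication rule for the orbit basis nor any module theory is needed.
\end{abstract}

\section{Introduction}

\emph{Except in Remark \ref{R:rings}, scalars lie in a field $\FF$ of
characteristic $0$, and every ideal is two-sided.}
Fix $k,n\in\ZZ_{\ge1}$, and let $\M_n$ be the $n$-dimensional permutation module
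of $\Sy_n$. The partition algebra $\PP_k(n)$ of Martin \cite{M} and Jones
\cite{J} and its subalgebra $\PP_{k-\half}(n)$ come with surjections
\[
\Phi_{k,n}:\PP_k(n)\to\End_{\Sy_n}(\M_n^{\ot k}),\qquad
\Phi_{k-\half,n}:\PP_{k-\half}(n)\to\End_{\Sy_{n-1}}(\M_n^{\ot (k-1)}).
\]
To treat the two together, we let $\kappa$ stand for either $k$ or $k-\half$.
The kernel of $\Phi_{\kappa,n}$ is nonzero exactly when $2\kappa>n$, and a vector
space basis for it is easy to write down. Benkart and Halverson \cite{BH} found
a single element that generates it as an ideal.

In this note, we reprove their theorem. We
\begin{itemize}
\item[(i)] introduce an inclusion-exclusion operator that forces chosen vertices
of a diagram into different blocks \ (\emph{Section \ref{S:sep}});
\item[(ii)] show, by coloring a stack of three diagrams, that an element $\gf$
with $n+1$ vertices forced apart generates the kernel \
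(\emph{Proposition \ref{P:main}});
\item[(iii)] pass from $\gf$ to the generators of \cite{BH}, and compute
$\ef_{k,n}^2$, by means of one count of closed components \
(\emph{Lemma \ref{L:loop} and Theorems \ref{T:a}, \ref{T:b}, \ref{T:c}}).
\end{itemize}

In invariant theory, the surjectivity of such a map is a first fundamental
theorem, and a description of its kernel is a second fundamental theorem. For the
symplectic and orthogonal groups, single generators of the kernel in the Brauer
algebra were found by Hu and Xiao \cite{HX} and by Lehrer and Zhang \cite{LZ}.
For $\Sy_n$, Comes and Ostrik \cite{CO} determined a generator of the kernel as a
tensor ideal of Deligne's category, and Coulembier \cite{C} used tensor ideals to
give new proofs of some results of \cite{BH}. Section \ref{S:connections}
compares these approaches with ours and records what we have borrowed.

Put $s=\max(0,n+1-k)$. For $2k>n$, the element $\ef_{k,n}$ is the orbit basis
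element (Section \ref{S:orbit}) whose diagram has isolated vertices in its first
$s$ columns and vertical edges in the other $k-s$. For $k\ge n$, we embed
$\PP_n(n)$ in $\PP_k(n)$ by adjoining $k-n$ vertical edges to the right of each
element of the diagram basis. The following statement collects
\cite[Thms.~5.6, 5.8, 5.17, 5.19]{BH}.

\begin{thm}[Second Fundamental Theorem for $\Sy_n$]\label{T:main}
Assume $\kappa\in\{k,k-\half\}$ and $2\kappa>n$.
\begin{itemize}
\item[{\rm(a)}] $\Ker\Phi_{\kappa,n}$ is the ideal of $\PP_\kappa(n)$ generated by
$\ef_{k,n}$.
\item[{\rm(b)}] If $k\ge n$, it is also the ideal generated by $\ef_{n,n}$.
\item[{\rm(c)}] $\ef_{k,n}^2=(-1)^s\,s!\,\ef_{k,n}$.
\end{itemize}
Thus, adding the relation $\ef_{k,n}=0$ to any presentation of $\PP_\kappa(n)$
gives a presentation of the centralizer algebra, and for $k\ge n$ the relation
$\ef_{n,n}=0$ serves equally well.
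\end{thm}

\section{The Algebra $\PP_\kappa(n)$ and Its Two Bases}

\subsection{Diagrams}

Let $[1,k]=\{1,\dots,k\}$. Take a bottom row of vertices $1,\dots,k$ and a top
row $1',\dots,k'$. Write $\Pi_{2k}$ for the set of set partitions of these $2k$
vertices, and $\Pi_{2k-1}$ for the subset in which $k$ and $k'$ share a block.
The number of blocks of $\pi$ is $|\pi|$. A block is a \emph{top block} or a
\emph{bottom block} if it lies in that row, and is \emph{propagating} otherwise.

The algebra $\PP_\kappa(n)$ has basis $\{d_\pi\mid\pi\in\Pi_{2\kappa}\}$, where
$d_\pi$ is pictured as any graph whose components are the blocks of $\pi$. To
form $d_\pi d_\vr$, stack $d_\pi$ on $d_\vr$, read off the set partition induced
on the outer rows, and multiply by $n$ for each \emph{closed} component, that is,
each component missing both outer rows. We write $\langle a\rangle$ for the ideal
of $\PP_\kappa(n)$ generated by $a$.

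The identity $1$ has the blocks $\{i,i'\}$. Splitting its $j$th block into two
singletons gives a diagram $p_j$, and merging its $i$th and $j$th blocks
($i\ne j$) gives a diagram $b_{ij}$. The $b_{ij}$ are commuting idempotents, and
$b_{ij}p_jb_{ij}=b_{ij}$. All the $b_{ij}$, and the $p_j$ with $j<k$, lie in
$\PP_{k-\half}(n)$.

\subsection{Orbits and tensor space}\label{S:orbit}

Write $\pi\preceq\vr$ if $\vr$ is obtained from $\pi$ by merging blocks. The set
$\Pi_{2\kappa}$ is closed under merging, so the unitriangular system
\begin{equation}\label{eq:orbit}
d_\pi=\sum_{\pi\preceq\vr}x_\vr
\end{equation}
defines a second basis $\{x_\pi\mid\pi\in\Pi_{2\kappa}\}$ of $\PP_\kappa(n)$, the
\emph{orbit basis}.

Let $\us_1,\dots,\us_n$ be the basis of $\M_n$ that $\Sy_n$ permutes. The entries
of a matrix on $\M_n^{\ot k}$ are indexed by the labelings $r$ of the $2k$
vertices by elements of $[1,n]$: the top labels give the row, and the bottom
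labels give the column. Let $\pi(r)$ be the set partition into the fibers of $r$.
By definition, the $r$-entry of $\Phi_{k,n}(d_\pi)$ is $1$ if $\pi\preceq\pi(r)$
and is $0$ otherwise. This respects products, since a closed component can be
labeled in $n$ ways. The subalgebra $\PP_{k-\half}(n)$ preserves
$\M_n^{\ot(k-1)}\ot\us_n$, and its action there is $\Phi_{k-\half,n}$; for that
map only the labelings with $r(k)=r(k')=n$ are used.

\begin{prop}[\cite{J}, {\cite[Thm.~3.6]{HR}}]\label{P:jones}
The map $\Phi_{\kappa,n}$ is onto the centralizer algebra, and its kernel is
spanned by the $x_\pi$ with $\pi\in\Pi_{2\kappa}$ and $|\pi|>n$.
\end{prop}

\begin{proof}
By \eqref{eq:orbit}, the matrix $\Phi_{\kappa,n}(x_\pi)$ is the indicator
function of $\{r\mid\pi(r)=\pi\}$. This set is empty exactly when $|\pi|>n$. The
nonempty ones are the orbits on labelings of $\Sy_n$ (of $\Sy_{n-1}$, if
$\kappa=k-\half$). A matrix commutes with the group if and only if it is constant
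on these orbits, so their indicator functions form a basis of the centralizer.
\end{proof}

\subsection{Separating vertices}\label{S:sep}

For a set $G$ of edges, let $\pi+G$ be the set partition obtained by adding $G$
to a picture of $\pi$. For vertices $u\ne v$, let $\delta_{uv}$ be the linear map
that fixes $x_\vr$ if $u$ and $v$ share a block of $\vr$, and kills $x_\vr$
otherwise. By \eqref{eq:orbit}, it acts on a diagram by adding an edge:
$\delta_{uv}(d_\pi)=d_{\pi+\{uv\}}$.

Say that $\vr$ \emph{separates} a set $U$ of vertices if no two of them share a
block of $\vr$. The operator
$\Delta_U=\prod_{\{u,v\}\subseteq U}(1-\delta_{uv})$ fixes $x_\vr$ when $\vr$
separates $U$ and kills it otherwise. Expanding in each basis, we get
\begin{equation}\label{eq:two}
\Delta_U(d_\pi)\;=\;\sum_{G}(-1)^{|G|}\,d_{\pi+G}
\;=\sum_{\substack{\pi\preceq\vr\\ \vr\text{ separates }U}}x_\vr,
\end{equation}
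where $G$ runs over the edge sets of all simple graphs on $U$. In particular,
$\Delta_U(d_\pi)=x_\pi$ if $U$ consists of one vertex from each block of $\pi$.
When $\vr$ separates $U$, a vertex $v\notin U$ shares a block with at most one
vertex of $U$. Hence
\begin{equation}\label{eq:onemore}
\Delta_U=\Delta_{U\cup\{v\}}+\sum_{u\in U}\delta_{uv}\Delta_U .
\end{equation}

Multiplication by $b_{ij}$ is $\delta_{ij}$ on the right and $\delta_{i'j'}$ on
the left. So for $S\subseteq[1,k]$ and $S'=\{i'\mid i\in S\}$, the idempotent
\[
z_S=\prod_{\{i,j\}\subseteq S}(1-b_{ij})\qquad\text{satisfies}\qquad
a\,z_S=\Delta_S(a),\quad z_S\,a=\Delta_{S'}(a).
\]

\begin{lemma}\label{L:loop}
If the bottom vertex $j$ is a singleton block of $\pi$, and $j\notin U$, then
\[
\Delta_{U\cup\{j\}}(d_\pi)\,p_j=(n-|U|)\,\Delta_U(d_\pi).
\]
In particular, $p_j\,z_{S\cup\{j\}}\,p_j=(n-|S|)\,p_j\,z_S$ for
$S\subseteq[1,k]\setminus\{j\}$.
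\end{lemma}

\begin{proof}
In each diagram $d$ occurring in $\Delta_U(d_\pi)$, the vertex $j$ is still a
singleton. Thus $d\,p_j=n\,d$, and $\delta_{uj}(d)\,p_j=d$ for $u\in U$. Now apply
\eqref{eq:onemore} with $v=j$. The last assertion is the case $d_\pi=p_j$, $U=S$.
\end{proof}

\section{Generators for the Kernel of $\Phi_{\kappa,n}$}

Assume from now on that $2\kappa>n$. Then $s\le k$, with strict inequality if
$\kappa=k-\half$. We have $\ef_{k,n}=x_\ve$, where $\ve\in\Pi_{2\kappa}$ has the
following blocks $E_1,\dots,E_{k+s}$, in this order:
\[
\{1'\},\dots,\{s'\},\qquad\{1\},\dots,\{s\},\qquad
\{s+1,(s+1)'\},\dots,\{k,k'\}.
\]
Note that $k+s=\max(k,n+1)$. Let $U$ consist of one vertex from each of the $n+1$
blocks $E_1,\dots,E_n,E_{k+s}$, and set
\begin{equation}\label{eq:g}
\gf=\Delta_U(d_\ve)=
\begin{cases}
\ef_{k,n}&\text{if }k\le n+1,\\
z_{[1,n]\cup\{k\}}&\text{if }k\ge n+1.
\end{cases}
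\end{equation}

\subsection{The main step, $\Ker\Phi_{\kappa,n}=\langle\gf\rangle$}

\begin{prop}\label{P:main}
For each $\pi\in\Pi_{2\kappa}$ with $|\pi|>n$, there are
$\alpha,\beta\in\Pi_{2\kappa}$ and a set $W$ of $n+1$ vertices separated by $\pi$
such that
\begin{equation}\label{eq:factor}
d_\alpha\,\gf\,d_\beta=\Delta_W(d_\pi).
\end{equation}
Consequently, $\Ker\Phi_{\kappa,n}=\langle\gf\rangle$.
\end{prop}

\begin{proof}
Suppose $\pi$ has $t$ propagating blocks. At most $k$ blocks meet a given row and
$|\pi|\ge n+1$, so $\pi$ has at least $s$ top blocks and at least $s$ bottom
blocks. It follows that $2s+t\le|\pi|$ and $s+t\le k$. Hence
$m=\min(|\pi|,k+s)$ satisfies $m\ge 2s+t$ and $m\ge n+1$. We may therefore list
distinct blocks $B_1,\dots,B_m$ of $\pi$ so that the first $s$ are top blocks,
the next $s$ are bottom blocks, and the last $t$ are the propagating blocks. If
$\kappa=k-\half$, let $B_m$ be the block containing $k$ and $k'$. Put $B_i=B_m$
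for $m<i\le k+s$.

Draw four rows of $k$ vertices, regarding the outer two as the rows of $\pi$ and
the inner two as the rows of $\ve$. Use the blocks of $\pi$ as colors: an outer
vertex is colored by its own block, and the vertices of $E_i$ are colored by
$B_i$. Let $\alpha$ be the partition of the upper two rows by color, and let
$\beta$ be that of the lower two rows. If $\kappa=k-\half$, the whole last column
has color $B_m$, so in either case $\alpha,\beta\in\Pi_{2\kappa}$.

\emph{The components of the stack $d_\alpha,d_\ve,d_\beta$ are the color
classes.} Indeed, every edge joins vertices of the same color, and the vertices
of one color are connected within the upper half and within the lower half. For
the color of a vertical edge of $\ve$, that edge links the two halves. Any other
color is a top or bottom block of $\pi$, and the only inner vertex that can carry
it is a singleton of $\ve$ on the same side. Such a color occurs in one half
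only. This proves the claim.

Every color occurs in an outer row, so no component is closed, and
$d_\alpha d_\ve d_\beta=d_\pi$. The vertices of $U$ have the distinct colors
$B_1,\dots,B_n,B_m$. For each $u\in U$ choose an outer vertex $\bar u$ of the same
color, and let $W=\{\bar u\mid u\in U\}$. Adding an edge $uv$ to the middle
diagram merges the color classes of $\bar u$ and $\bar v$. Thus
\[
d_\alpha\,d_{\ve+G}\,d_\beta=d_{\pi+\bar G}
\]
for each graph $G$ on $U$, where $\bar G$ is its copy on $W$. Summing with the
signs $(-1)^{|G|}$ gives \eqref{eq:factor}.

A set partition that separates $n+1$ vertices has more than $n$ blocks. So by
\eqref{eq:two} and Proposition \ref{P:jones}, $\gf$ lies in the kernel, and
\eqref{eq:factor} reads
\[
d_\alpha\,\gf\,d_\beta=x_\pi+\big(\text{a sum of elements $x_\vr$ with
$n<|\vr|<|\pi|$}\big).
\]
By induction on $|\pi|$, every $x_\pi$ with $|\pi|>n$ is in $\langle\gf\rangle$,
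and these elements span the kernel.
\end{proof}

\begin{example}
Let $k=n=3$, so that $s=1$ and $\gf=\ef_{3,3}$. For
$\pi=\{1'\mid 2'\mid 1,3'\mid 2\mid 3\}$, take $B_1=\{2'\}$, $B_2=\{2\}$,
$B_3=\{1'\}$, and $B_4=\{1,3'\}$, and call the remaining block $C=\{3\}$. The
four rows are colored as on the left:
\[
\begin{array}{ccc}
B_3&B_1&B_4\\ B_1&B_3&B_4\\ \hline B_2&B_3&B_4\\ B_4&B_2&C
\end{array}
\qquad\qquad
\begin{array}{l}
\alpha=\{1,2'\mid 2,1'\mid 3,3'\},\\[14pt]
\beta=\{2,1'\mid 2'\mid 1,3'\mid 3\}.
\end{array}
\]
The product $d_\alpha\,\ef_{3,3}\,d_\beta$ is $x_\pi$ plus the four orbit basis
elements obtained by merging $C$ with one of the $B_i$.
\end{example}

\subsection{The generators $\ef_{k,n}$ and $\ef_{n,n}$}

\begin{thm}\label{T:a}
$\Ker\Phi_{\kappa,n}=\langle\ef_{k,n}\rangle$.
\end{thm}

\begin{proof}
For $k\le n+1$ this is Proposition \ref{P:main}. For $k>n+1$, the element
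$\ef_{k,n}=z_{[1,k]}$ lies in the kernel because $|\ve|=k>n$, so it is enough to
show that $\gf\in\langle z_{[1,k]}\rangle$. Suppose
$[1,n]\cup\{k\}\subseteq S\subseteq[1,k]$ and $j\in[1,k]\setminus S$. By
\eqref{eq:onemore}, Lemma \ref{L:loop}, and $b_{ij}p_jb_{ij}=b_{ij}$,
\begin{equation}\label{eq:descend}
z_S=z_{S\cup\{j\}}+\sum_{i\in S}z_S\,b_{ij}
=z_{S\cup\{j\}}+\frac{1}{n-|S|}\sum_{i\in S}b_{ij}\,p_j\,z_{S\cup\{j\}}\,p_j\,b_{ij}.
\end{equation}
All factors lie in $\PP_\kappa(n)$, as $j<k$. Hence
$z_S\in\langle z_{S\cup\{j\}}\rangle$. Start from $z_S=\gf$ and adjoin the
missing indices one at a time.
\end{proof}

\begin{thm}\label{T:b}
If $k\ge n$, then $\Ker\Phi_{\kappa,n}=\langle\ef_{n,n}\rangle$.
\end{thm}

\begin{proof}
For $k=n$ we have $\ef_{n,n}=\gf$, so let $k>n$. The formula
$\ef_{n,n}=\Delta_{\{1',1,\dots,n\}}(p_1)$ holds in $\PP_n(n)$, and by the first
expansion in \eqref{eq:two} it persists in $\PP_k(n)$. By the second expansion,
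$\ef_{n,n}\in\Ker\Phi_{\kappa,n}$. A set partition in which $i$ is joined to $i'$
for all $i\ge2$ separates $\{1',1,\dots,n\}$ exactly when it separates each of
$[1,n]$, $[1,n]'$, and $\{1,1'\}$. Since $\Delta_{\{1,1'\}}(p_1)=p_1-1$, this says
\begin{equation}\label{eq:enn}
\ef_{n,n}=z\,(p_1-1)\,z,\qquad\text{where } z=z_{[1,n]}.
\end{equation}
Now $\gf=z_{[1,n]\cup\{k\}}$ satisfies $\gf z=z\gf=\gf^2=\gf$, so
$\gf\equiv\gf p_1\gf$ modulo $\langle\ef_{n,n}\rangle$. Lemma \ref{L:loop},
applied to the $n$-element set $S=[2,n]\cup\{k\}$, gives $p_1\gf p_1=0$.
Therefore
\[
\gf=\gf^2\equiv\gf\,(p_1\gf p_1)\,\gf=0 \pmod{\langle\ef_{n,n}\rangle},
\]
and Proposition \ref{P:main} finishes the proof.
\end{proof}

\begin{thm}\label{T:c}
$\ef_{k,n}^2=(-1)^s\,s!\,\ef_{k,n}$.
\end{thm}

\begin{proof}
Write $\ef=\ef_{k,n}=\Delta_T(d_\ve)$, where $T=\{1',\dots,s',1,\dots,k\}$. Then
$\ef\,b_{ij}=0$, because $\ve$ separates the bottom row. Also $\ef\,p_j=0$ for
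$1\le j\le s$ by Lemma \ref{L:loop}, because $|T|=n+1$ when $s>0$. Expand
\[
\ef^2=\sum_G(-1)^{|G|}\,\ef\,d_{\ve+G}
\]
over the graphs $G$ on $T$. The term with $d=d_{\ve+G}$ vanishes if two top
vertices $i',j'$ share a block of $d$, since then $d=b_{ij}d$. It also vanishes if
some $j'$ with $j\le s$ is a singleton of $d$, since then $d=p_j\,\delta_{jj'}(d)$.

In any other graph $G$, the vertices $1',\dots,s'$ have nonempty and pairwise
disjoint sets of neighbors, all inside $[1,s]$. So $G$ contains a perfect matching
of $[1,s]'$ with $[1,s]$, and it has no further edge, as that would put two top
vertices in one block. There are $s!$ such graphs, each with $s$ edges. For each
of them, right multiplication by $d_{\ve+G}$ permutes the bottom vertices
$1,\dots,s$. This preserves $\ve$ and $T$, and hence fixes $\ef$.
\end{proof}

\subsection{The second fundamental theorem}

Theorems \ref{T:a}, \ref{T:b}, and \ref{T:c} are parts (a), (b), and (c) of
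Theorem \ref{T:main}. Its last sentence follows from these and the surjectivity
in Proposition \ref{P:jones}, so the proof is complete. That sentence applies in
particular to the presentation of $\PP_k(n)$ in \cite[Thm.~1.11]{HR}, which is the
one used in \cite{BH}. When $2\kappa\le n$, Proposition \ref{P:jones} shows that
no additional relation is needed.

\begin{remark}\label{R:rings}
The only division in the argument occurs in \eqref{eq:descend}. Thus parts (b)
and (c) of Theorem \ref{T:main} hold over every commutative ring, and so does
part (a) if $k\le n+1$ or if $(k-n-1)!$ is invertible. Some such condition is
necessary. Over a field of characteristic $p$ we have
$\PP_\kappa(n)=\PP_\kappa(n+p)$. If $k>n+p$, then $\ef_{k,n}$ lies in
$\Ker\Phi_{\kappa,n+p}$, and that ideal contains no $x_\pi$ with $|\pi|=n+1$.
\end{remark}

\section{Connections with Earlier Proofs}\label{S:connections}

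\subsection{The work of Benkart and Halverson}

Theorem \ref{T:main} and the elements $\ef_{k,n}$ are due to Benkart and
Halverson. Their proof rests on a formula for the product of any two orbit basis
elements \cite[Thm.~4.8]{BH}, established on tensor space and then extended by
polynomial interpolation in the parameter. With it, a downward induction puts
the rook orbit diagrams of the kernel into $\langle\ef_{k,n}\rangle$, and a second
step factors a general $x_\pi$ through a rook orbit diagram. Part (b) requires a
further change-of-basis computation with the M\"obius function.

Factoring through a middle diagram is thus an idea we share with \cite{BH}, and
so is compressing $\ef_{n,n}$ by an idempotent and squaring the result. The
saving comes from taking the outer factors in the diagram basis and aiming at
$\Delta_W(d_\pi)$ in place of $x_\pi$. The product formula, the interpolation, and
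the passage through rook diagrams are then all replaced by \eqref{eq:factor}, in
which no coefficient has to be computed.

\subsection{The work of Comes and Ostrik and of Coulembier}

The idempotents $z_{[1,m]}$ appear in \cite[Sec.~3]{CO}. So do the first equality
in \eqref{eq:descend} and an isomorphism that underlies our use of
$b_{ij}p_jb_{ij}=b_{ij}$ there. Comes and Ostrik classify the tensor ideals of
Deligne's category with the help of its block decomposition, and they deduce that
$z_{[1,n+1]}$ generates the kernel as a tensor ideal. A tensor ideal allows
strands to be added and bent, so that statement does not by itself give a
generator inside a fixed $\PP_\kappa(n)$. Coulembier \cite{C} shortens the
classification by reducing it to the structure of a cell module of the partition
algebra, and presents his proofs of results of \cite{BH} as an application of his
general theory of tensor ideals. None of this theory enters the proof above.

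Finally, the two expansions in \eqref{eq:two} are classical in substance. The sum
over graphs is Whitney's inclusion-exclusion for proper colorings \cite{W}, and
the fact that the $x_\vr$ diagonalize the maps $\delta_{uv}$ is Solomon's
description of the M\"obius algebra of a lattice \cite{So}.

\end{document}
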